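\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{stat}[theo]{Statement}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[First eigenvalue and conformal flatness]{First eigenvalue and
conformal flatness of compact manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Neumann and Steklov eigenvalues, conformally flat manifolds,
Weyl tensor}

\begin{document}

\begin{abstract}
According to a theorem stated by P.~Jammes, every compact manifold $M^n$ with
boundary has a conformal class in which the normalized first Neumann and
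Steklov eigenvalues stay below the normalized first eigenvalue of the round
sphere. We show that the Neumann part of this statement is false in each
dimension $n\geq4$: it holds if and only if $M$ admits a locally conformally
flat metric. For these manifolds, which include all those of dimension 2 and~3,
we give a short proof of the full statement by shrinking $M$ along a flow.
We also prove the Steklov part for every~$M$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact connected Riemannian manifold of dimension $n\geq2$
with nonempty smooth boundary, and let $\lambda_1(M,g)$ be its first positive
Neumann eigenvalue. Given a smooth positive density $\rho$ on $\partial M$, let
$\sigma_1(M,g,\rho)$ be the first positive eigenvalue of the Steklov problem
$\Delta f=0$ in $M$, $\partial_\nu f=\sigma\rho f$ on $\partial M$. We use the
normalizations
\[
\bar\lambda(g)=\lambda_1(M,g)\Vol(M,g)^{\frac2n},\qquad
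\bar\sigma(g,\rho)=\sigma_1(M,g,\rho)\Vol(M,g)^{\frac{2-n}n}
\int_{\partial M}\rho\,dv_g ,
\]
and we write $\omega_n$ for the volume of the unit sphere $S^n$.

In the conformal class of the round sphere, the maximum of $\bar\lambda$ is
$n\omega_n^{2/n}$. This is due to J.~Hersch \cite{he70} for $n=2$ and to
A.~El~Soufi and S.~Ilias \cite{esi86} in general. R.~Petrides
\cite{pe14,pe15} proved that every other closed conformal manifold exceeds this
value. On the other hand, G.~Kokarev and N.~Nadirashvili \cite{kn10} found on
each orientable surface with boundary a conformal class where
$\bar\lambda\leq8\pi$. The main theorem of P.~Jammes's paper \cite{ja14} is the
following extension of their result.

\begin{stat}[\cite{ja14}]\label{st}
Every $M$ has a conformal class $C$ such that, for all $g\in C$ and all $\rho$,
\begin{equation}\label{N}
\bar\lambda(g)<n\omega_n^{2/n}
\end{equation}
and
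\begin{equation}\label{S}
\bar\sigma(g,\rho)<n\omega_n^{2/n}.
\end{equation}
For a domain of $\R^n$, $S^n$ or $H^n$, one can take the canonical class.
\end{stat}

This statement cannot be proved at full strength, because \eqref{N} has
counterexamples. Our aim is to determine exactly when it holds and to prove it
simply in all those cases. A metric is called \emph{conformally flat} if every
interior point has a conformal chart.

\begin{theo}\label{th1}
Let $M^n$ be a compact connected manifold with boundary, $n\geq2$.
\begin{enumerate}
\item If $M$ admits a conformally flat metric, as it always does when
$n\leq3$, then \eqref{N} and \eqref{S} hold throughout some conformal class.
For a domain of $\R^n$, $S^n$ or $H^n$, they hold in the canonical class.
\item For any $M$ and any $\eta>0$, there is a conformal class throughout
which \eqref{S} holds and $\bar\lambda(g)<n\omega_n^{2/n}+\eta$.
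\end{enumerate}
\end{theo}

\begin{rema}
The constant in \eqref{S} is not claimed to be optimal. For surfaces,
V.~Medvedev \cite{me20} shows that the infimum over conformal classes of
$\sup\bar\sigma$ is $2\pi$.
\end{rema}

The term $\eta$ cannot be removed, since the Weyl tensor obstructs \eqref{N}:

\begin{theo}\label{th2}
If $n\geq4$ and the Weyl tensor of $(M,g)$ is not identically zero, then some
metric $\hat g$ conformal to $g$ satisfies
$\bar\lambda(\hat g)>n\omega_n^{2/n}$.
\end{theo}

\begin{cor}\label{cor}
Statement~\ref{st} holds for $M$ if and only if $M$ admits a conformally flat
metric. It fails for $\mathbb{CP}^2$ minus an open ball, and for some manifold
in each dimension $n\geq4$.
\end{cor}

\begin{rema}
The argument of \cite{ja14} aims to build, handle by handle, an immersion of
$M$ in a sphere whose M\"obius images all have volume less than $\omega_n$. By
a result of R.~Bryant (\cite[Proposition~1]{br88}, recalled in
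\cite[\S1.1]{br15}), such an immersion must take its values in a round
$n$-sphere. The faulty step is the comparison of the submanifold, dilated by a
factor $R$, with its tangent space. The error is taken to be $O(R^{-n})$,
whereas curvature generally contributes a term of order $R^{-2}$, or
$R^{-2}\log R$ if $n=2$. Our proofs do not depend on this remark.
\end{rema}

We keep from \cite{ja14} the idea of making $M$ thin, but for
Theorem~\ref{th1}(1) we need only that its volume be small, and a flow achieves
this. If an eigenvalue is too large, the corresponding measure then
concentrates at a point, and Hersch's argument can be run in a single chart.
No handle decomposition, induction or curvature estimate is involved. The use
of Hersch's argument near a concentration point comes from the study of closed
surfaces by N.~Nadirashvili \cite{na96} and A.~Girouard \cite{gi09}. See also
\cite{cs11} for the principle that large eigenvalues force concentration.

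Theorem~\ref{th2} is an analogue of Petrides's theorem \cite{pe15}, with a
different, local proof. We inflate an almost round sphere, as B.~Colbois and
A.~El~Soufi do in \cite{ces03}, and we place it where the Weyl tensor is
nonzero, as T.~Aubin does for the Yamabe problem \cite{au76}.

Section~\ref{energy} recalls the classical test function argument and settles
the case of domains. Section~\ref{flat} completes the proof of
Theorem~\ref{th1}(1), and Section~\ref{general} adapts it to obtain part~(2).
The last section, which is independent of the method of the previous ones,
contains the counterexamples.

\section{Spectrum and conformal energy}\label{energy}

The arguments of this section are classical \cite{he70,ly82,esi86,fs11}.

\subsection{First Neumann and Steklov eigenvalues}
For a Lipschitz map $F$ from $M$ to a Euclidean space, a subset $U\subset M$
and a probability measure $\mu$, put
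\[
E(F,U)=n^{-n/2}\int_U|dF|^n\,dv_g,\qquad
\Var_\mu(F)=\int|F|^2d\mu-\Bigl|\int F\,d\mu\Bigr|^2 .
\]
The energy $E$ depends only on the conformal class of $g$. For a conformal
embedding, it is the volume of the image.

Apply the variational principle to the components of $F-\int F\,d\mu$, and use
H\"older's inequality $\int_M|dF|^2\leq nE(F,M)^{2/n}\Vol(M)^{1-2/n}$. This
gives
\begin{equation}\label{test}
\bar\lambda(g)\Var_\mu(F)\leq nE(F,M)^{2/n},\qquad
\bar\sigma(g,\rho)\Var_\mu(F)\leq nE(F,M)^{2/n},
\end{equation}
where $\mu$ is proportional to $dv_g$ on $M$ in the first case, and to
$\rho\,dv_g$ on $\partial M$ in the second.

Given a conformal class, call a probability measure $\mu$ on $M$ \emph{bad} if
it has no atoms and
\begin{equation}\label{bad}
E(F,M)\geq\omega_n\Var_\mu(F)^{n/2}\quad\text{for every Lipschitz map }F.
\end{equation}
By \eqref{test}, if \eqref{N} fails for a metric of the class, there is a bad
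measure. If \eqref{S} fails, there is a bad measure supported on $\partial M$.

\subsection{Hersch's lemma and the case of domains}
For $a\in\R^{n+1}$ with $|a|<1$, define a M\"obius transformation $\gamma_a$ of
$S^n$, with dilation factor $J_a$, by
\[
\gamma_a(y)=J_a(y)(y-a)-a,\qquad J_a(y)=\frac{1-|a|^2}{|y-a|^2}.
\]

\begin{lemma}[Hersch]\label{hersch}
If a probability measure $\nu$ on $S^n$ has no atom of mass $\geq1/2$, there is
a point $a$ with $\int\gamma_a\,d\nu=0$. If such measures $\nu_j$ converge
weakly to a Dirac mass $\delta_s$, the corresponding points $a_j$ converge
to~$s$.
\end{lemma}

\begin{proof}
When $a\to b\in S^n$, we have $\gamma_a(y)\to-b$ for all $y\neq b$, so
\[
\limsup_{a\to b}\ a\cdot\int\gamma_a\,d\nu\leq-1+2\nu(\{b\})<0 .
\]
The vector field $a\mapsto\int\gamma_a\,d\nu$ thus points inward on a sphere of
radius close to~1, and it vanishes somewhere by Brouwer's theorem. If a
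subsequence of $(a_j)$ had a limit other than $s$, the maps $\gamma_{a_j}$
would converge uniformly near $s$, and $|\int\gamma_{a_j}d\nu_j|$ would tend
to~1.
\end{proof}

The case of domains follows at once, as in \cite{ja14}. A compact domain $M$
with boundary in $\R^n$, $S^n$ or $H^n$ is conformal to a proper compact domain
of $S^n$. If $\mu$ is a probability measure on it without atoms, the lemma
gives $a$ with $\Var_\mu(\gamma_a)=1$. Since
$E(\gamma_a,M)=\Vol(\gamma_a(M))<\omega_n$, the measure $\mu$ is not bad.

\section{First eigenvalue of conformally flat manifolds}\label{flat}

Everything rests on the following lemma.

\begin{lemma}\label{key}
Let $(N^n,g_0)$ be a Riemannian manifold without boundary. Let $\Omega_j$ be
compact domains, contained in a fixed compact set, with
$\Vol(\Omega_j,g_0)\to0$. Suppose that each $(\Omega_j,[g_0])$ carries a bad
measure $\mu_j$. Then a subsequence of $(\mu_j)$ converges to a Dirac mass
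$\delta_p$, and $g_0$ has no conformal chart at~$p$.
\end{lemma}

\begin{proof}
Pass to a weakly convergent subsequence. For every smooth function $F$ on $N$
we have $E(F,\Omega_j)\to0$, hence $\Var_{\mu_j}(F)\to0$. Every smooth function
has zero variance for the limit measure, which is therefore a Dirac mass
$\delta_p$.

Take a chart $x$ centered at $p$, dilated so that its image contains
$\{|x|\leq2\}$. Define a Lipschitz map $\psi:N\to S^n$ by
\[
\psi=\frac{(2\chi x,\ |x|^2-\chi^2)}{|x|^2+\chi^2},\qquad
\chi=\min(1,2-|x|),
\]
on $\{|x|\leq2\}$, and send the rest of $N$ to the north pole. On
$U=\{|x|<1\}$, this is the inverse stereographic projection onto the open
southern hemisphere. It sends $p$ to the south pole $s$, and $N\setminus U$
into the closed northern hemisphere~$H$.

The measures $\psi_*\mu_j$ tend to $\delta_s$, and their only possible atom is
the north pole. For large $j$, Lemma~\ref{hersch} gives points $a_j\to s$ such
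that
\begin{equation}\label{Fj}
F_j=\gamma_{a_j}\circ\psi\quad\text{satisfies}\quad\Var_{\mu_j}(F_j)=1 .
\end{equation}
Put $t_j=1-|a_j|^2$. For large $j$ and $y\in H$ we have $1\leq|y-a_j|\leq2$, so
$t_j/4\leq J_{a_j}\leq t_j$ on $H$. If the chart were conformal, $F_j$ would map
$U$ conformally onto $S^n\setminus\gamma_{a_j}(H)$, and \eqref{bad} would give
\[
\omega_n\leq E(F_j,U)+E(F_j,\Omega_j\setminus U)
\leq\omega_n-\frac{\omega_n}2\Bigl(\frac{t_j}4\Bigr)^n+t_j^n\,E(\psi,\Omega_j).
\]
This is impossible, because $E(\psi,\Omega_j)\to0$.
\end{proof}

\begin{theo}\label{thflat}
If $M$ admits a conformally flat metric $g_0$, then \eqref{N} and \eqref{S}
hold throughout some conformal class of $M$.
\end{theo}

\begin{proof}
On $(M,g_0)$, solve $\operatorname{div}\nabla u=-1$ with $u=0$ on $\partial M$.
By Hopf's lemma, $\nabla u$ points strictly inward along the boundary. Its flow
$\phi_t$ therefore embeds $M$ in its interior for all $t>0$, and
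$\Vol(\phi_t(M))=e^{-t}\Vol(M)$. By Lemma~\ref{key}, only finitely many of the
domains $\phi_j(M)\subset\phi_1(M)$, $j\geq1$, carry a bad measure. Take
$C=[\phi_j^*g_0]$ with $j$ large.
\end{proof}

Every metric on a surface is conformally flat, by the existence of isothermal
coordinates. To finish the proof of Theorem~\ref{th1}(1), it remains to check
the hypothesis in dimension~3. This is an application of immersion theory,
which goes back to J.~H.~C.~Whitehead \cite{wh61} in the orientable case.

\begin{lemma}
A compact connected 3-manifold $M$ with nonempty boundary admits a flat metric.
\end{lemma}

\begin{proof}
The flat manifold $Z=(\R^3\setminus\{0\})/\pm1$ retracts onto $\R P^2$, and
$TZ=\ell^{\oplus3}$, where $\ell$ is the nontrivial line bundle. As $M$ has the
homotopy type of a 2-complex, $L=\det TM$ is isomorphic to $f^*\ell$ for some
map $f:M\to Z$. The bundle $TM\otimes L$ has $w_1=0$ and
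$w_2=w_2(M)+w_1(M)^2$, which vanishes by Wu's formula on the double of $M$. A
rank 3 bundle over a 2-complex with $w_1=w_2=0$ is trivial, so
$TM\cong L^{\oplus3}\cong f^*TZ$.

By Phillips's theorem \cite{ph67}, a connected noncompact manifold $X$ admits a
submersion to $Z$ whenever there is a fiberwise surjective bundle map
$TX\to TZ$. The interior of $M$, which contains a copy of $M$, thus has a local
diffeomorphism to $Z$. We pull back the flat metric.
\end{proof}

\section{Arbitrary manifolds with boundary}\label{general}

Without a conformal chart at $p$, the energy of $F_j$ is still at most
$\omega_n+o(1)$. In the Steklov case we can gain a definite amount, because
$F_j$ may be modified away from the boundary. For this we need thin copies of
$M$ whose boundaries leave gaps at every scale, wherever the metric is not
flat. Let $N$ be the double of $M$.

\begin{lemma}\label{thin}
There are a metric $g_0$ on $N$, flat near a compact set $B$, domains
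$\Omega_j\subset N$ diffeomorphic to $M$ with $\Vol(\Omega_j)\to0$, and a
constant $c>0$, such that for all $j$ every ball of radius $r\leq c$ contains a
ball of radius $cr$ disjoint from $\partial\Omega_j\setminus B$.
\end{lemma}

\begin{proof}
Choose a smooth triangulation of $M$ (see \cite{mu66}) and double it. Each
$n$-simplex has affine coordinates, which are bi-Lipschitz for any smooth
metric. Order the $n$-simplices $T$ of $M$ so that the first has a facet in
$\partial M$ and each of the others shares a facet with an earlier one. Let
$B_T$ be a small coordinate ball around the barycenter of that facet. These
balls have disjoint closures, so we can choose $g_0$ flat near
$B=\bigcup\overline{B_T}$.

Exhaust the interior of each $T\subset M$ by an increasing sequence of smooth
convex bodies $D_T^j$. For large $j$, proceed through the simplices in order.
Remove the interior of $D_T^j$, and drill a thin tunnel inside $B_T$ from this
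cavity to $\partial M$ or to the cavity of the earlier simplex, rounding the
corners inside $B_T$. A cavity and its tunnel form a ball attached to the
existing boundary along a disc, so removing them does not change the
diffeomorphism type. The resulting domain $\Omega_j$ has volume tending to~0,
and
\[
\partial\Omega_j\setminus B\subset\partial M\cup\bigcup_T\partial D_T^j .
\]

A ball of small radius $r$ centered at a point $q$ of an $n$-simplex $T$ of $N$
contains the image of $T$ under a homothety of center $q$ and ratio comparable
to $r$. It thus contains a coordinate ball $B(z,4r')$ interior to $T$, with
$r'$ comparable to $r$. If $T\not\subset M$, or if $B(z,2r')$ misses
$\partial D_T^j$, we are done. Otherwise, take the open ball of radius $r'$
externally tangent to $D_T^j$ at a point of $B(z,2r')$. By convexity, it misses
$D_T^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(2)]
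We show that $(\Omega_j,[g_0])$ has the two required properties for large $j$.
Suppose that one of them fails along a subsequence, and let $\mu_j$ be the
corresponding bad measures. By Lemma~\ref{key} we may assume that
$\mu_j\to\delta_p$ with $p\notin B$. Define $\psi$, $a_j$, $t_j$ and $F_j$ as
in the proof of that lemma, using normal coordinates at $p$, dilated so that
$U\cap B=\emptyset$.

For any 1-Lipschitz maps $P_j:S^n\to\R^{n+1}$, we claim that
\begin{equation}\label{limsup}
\limsup E(P_j\circ F_j,N)\leq\limsup E(P_j,S^n).
\end{equation}
Indeed, let $\kappa>1$. As $d\psi_p$ is conformal, a change of variables gives
\[
E(P_j\circ F_j,U')\leq\kappa E(P_j\circ\gamma_{a_j},S^n)=\kappa E(P_j,S^n)
\]
on a small neighborhood $U'$ of $p$ that does not depend on $j$. The energy on
$N\setminus U'$ tends to~0, since $J_{a_j}\to0$ uniformly away from $s$. This
proves the claim.

If the Neumann bound fails, \eqref{test} and \eqref{Fj} give
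$nE(F_j,N)^{2/n}\geq n\omega_n^{2/n}+\eta$. This contradicts \eqref{limsup}
with $P_j(y)=y$.

If the Steklov bound fails, $\mu_j$ is supported on $\partial\Omega_j$. On the
spherical cap of center $a_j/|a_j|$ and radius $t_j$ we have
$|y-a_j|\leq2t_j$, hence $J_{a_j}\geq1/(4t_j)$. Since $\psi$ is bi-Lipschitz on
$U$ and $\psi(N\setminus U)\subset H$, Lemma~\ref{thin} shows that this cap
contains a cap of radius comparable to $t_j$ that misses
$\psi(\partial\Omega_j)$. The image of the smaller cap under $\gamma_{a_j}$ is
a cap whose volume is bounded below. There are therefore a constant
$\theta<1$ and unit vectors $e_j$ such that $F_j\cdot e_j\leq\theta$ on
$\partial\Omega_j$.

Now flatten the cap $\{y\cdot e_j>\theta\}$ by setting
$P_j(y)=y-(y\cdot e_j-\theta)_+\,e_j$. We have $P_j\circ F_j=F_j$ on the
support of $\mu_j$, so $E(P_j\circ F_j,N)\geq\omega_n$ by \eqref{bad}. But
$|dP_j|^2$ equals $n-1+(y\cdot e_j)^2$ on this cap and $n$ elsewhere, so
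$E(P_j,S^n)$ is a constant smaller than $\omega_n$. This contradicts
\eqref{limsup}.
\end{proof}

\section{Large eigenvalues of the Neumann Laplacian}\label{weyl}

We now prove Theorem~\ref{th2}. Inflating a neighborhood of size $\eps$ of a
point produces an almost round sphere. We shall see that the rest of the
manifold lowers $\bar\lambda$ by less than the Weyl tensor raises it.

\begin{proof}[Proof of Theorem~\ref{th2}]
There are four steps. We construct the metric, show that the coordinate
functions of the sphere are approximate eigenfunctions, equalize their Rayleigh
quotients, and finally bound $\lambda_1$ from below. All constants are
independent of $\eps$, and $o(\cdot)$ refers to $\eps\to0$.

\medskip\noindent\emph{Step 1: the metric.}
Choose an interior point $p$ where the Weyl tensor $W$ is nonzero. After a
conformal change with suitable Hessian at $p$, we may assume that
$\mathrm{Ric}(p)=0$. After scaling, normal coordinates $x$ at $p$ are defined
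near a ball $D=\{|x|\leq1\}$ interior to $M$. Keeping these coordinates,
multiply $g$ by a positive function equal to
$(\det g_{ij})^{-1/n}=1+O(|x|^3)$ on $D$. The matrix $A=(g^{ij})$ then
satisfies
\[
\det A=1,\qquad A=I+h+O(|x|^3),\qquad
h_{ij}=\tfrac13\sum_{k,l}W_{ikjl}(p)\,x_kx_l .
\]
We have $h\not\equiv0$, since a curvature tensor is determined by its sectional
curvatures. Moreover,
\begin{equation}\label{h}
\sum_jh_{ij}x_j=0,\qquad\sum_j\partial_jh_{ij}=0,\qquad
\tr A=n+\tfrac12|h|^2+O(|x|^5).
\end{equation}
The first two identities follow from the symmetries and tracelessness of $W$.
The third holds because $\log A=h+O(|x|^3)$ is traceless.

Extend the $x_i$ smoothly from $D$ to $M$, and extend $|x|^2$ to a smooth
function $q$ with $q\geq1$ outside $D$. Put
\[
w=\frac{2\eps}{\eps^2+q},\qquad g_\eps=w^2g,\qquad
X_0=1-\eps w,\qquad X_i=wx_i\quad(1\leq i\leq n).
\]
The map $X=(X_0,\dots,X_n)$ identifies $(D,w^2dx^2)$ isometrically with
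$S^n\setminus K$, where $K$ is a cap shrinking to a pole. The functions $X_a$
become the coordinates $y_a$ of the sphere. On $D$, the measure of $g_\eps$ is
the round measure $w^ndx$, and
$|du|^2_{g_\eps}=\langle A\nabla u,\nabla u\rangle$, where the right side uses
the round metric. Both $K$ and $(M\setminus D,g_\eps)$ have volume $O(\eps^n)$.
The functions $|X|$ and $|dX|_{g_\eps}$ are uniformly bounded on $M$.

Unless a measure is indicated, integrals on $M$ refer to $g_\eps$ and integrals
on $S^n$ to the round metric. Define $\delta>0$ by $\delta^2=\int_D|x|^4$. Then
\begin{equation}\label{delta}
\eps^n=o(\delta^2),\qquad\delta\to0,\qquad\int_D|x|^5=o(\delta^2).
\end{equation}
Indeed, $\eps^{-n}\delta^2$ tends to $2^n\int_D|x|^{4-2n}dx$, which is infinite
because $n\geq4$. The other two assertions follow by splitting the integrals at
$|x|=r$, since $\{|x|\geq r\}$ has volume $O(\eps^n)$ for each fixed $r>0$.

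\medskip\noindent\emph{Step 2: approximate eigenfunctions.}
Write $\|u\|^2=\int_M(|du|^2+u^2)$. For each $u\in H^1(M)$, the restriction
$u|_D$ has an extension $\tilde u$ to $S^n$ such that
\begin{equation}\label{ext}
\|\tilde u\|_{H^1(S^n)}\lesssim\|u\|,\qquad
\int_K\tilde u^2+\int_{M\setminus D}u^2\lesssim\eps^2\|u\|^2 .
\end{equation}
This is the usual extension across a small hole (cf.\ \cite{rt75}). Let
$R=\{1/2\leq|x|\leq1\}$. The connected manifolds $K\cup R$ and
$(M\setminus D)\cup R$ have metrics uniformly comparable to $\eps^2$ times
fixed metrics; for the first, use the coordinate $x/|x|^2$. Let $m$ be the mean
of $u$ on $R$ for the measure $dx$. Extend $u-m$ from $R$ to $K\cup R$ by a
fixed $H^1$ extension operator, and add $m$ back. The Poincar\'e inequality and
scaling give
\[
\int_K|\nabla\tilde u|^2\lesssim\|u\|^2,\qquad
\int_K(\tilde u-m)^2+\int_{M\setminus D}(u-m)^2\lesssim\eps^2\|u\|^2 .
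\]
As $\eps^nm^2\lesssim\int_Ru^2$, the first estimate in \eqref{ext} follows.
The H\"older and Sobolev inequalities on $S^n$ then give
$\int_Ru^2\lesssim\Vol(R)^{2/n}\|\tilde u\|_{H^1}^2\lesssim\eps^2\|u\|^2$,
which yields the second.

Let $Q(u,v)=\int_M(\langle du,dv\rangle_{g_\eps}-nuv)$. By the Cauchy--Schwarz
inequality, \eqref{delta} and \eqref{ext}, the contributions of $K$, of
$M\setminus D$ and of $A-I-h$ can be absorbed in the error term of
\[
Q(X_a,u)=\int_{S^n}\bigl(\langle\nabla y_a,\nabla\tilde u\rangle
-ny_a\tilde u\bigr)+\int_D\langle h\nabla X_a,\nabla u\rangle+o(\delta)\|u\| .
\]
The first integral vanishes, because $y_a$ is an eigenfunction with
eigenvalue~$n$. The second vanishes for $a=0$, because $X_0$ is radial and
$hx=0$. For $a\geq1$ it equals $\int_D\sum_jw^{n-1}h_{aj}\partial_ju\,dx$. This
is zero as well: by \eqref{h}, the field $(w^{n-1}h_{aj})_j$ is divergence free
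and tangent to $\partial D$. Thus
\begin{equation}\label{quasi}
|Q(X_a,u)|\leq o(\delta)\|u\|\quad\text{uniformly in }u .
\end{equation}
On the sphere, $\sum y_a^2=1$ and $\sum\nabla y_a\otimes\nabla y_a=I$. Hence
\[
\sum_aQ(X_a,X_a)=\int_D(\tr A-n)+O(\eps^n)=(c_0+o(1))\,\delta^2,
\]
where $c_0>0$ is the mean of $|h|^2/2$ on $\{|x|=1\}$. We can therefore write
\[
\bigl(Q(X_a,X_b)\bigr)_{a,b}=\tau I+\beta,\qquad
\tau\sim\frac{c_0\,\delta^2}{n+1},\qquad\tr\beta=0,\qquad\beta=o(\delta).
\]

\medskip\noindent\emph{Step 3: removing $\beta$.}
Since $\beta$ is traceless, for $\xi\in\R^{n+1}$ we have
\[
\int_{S^n}\beta(y,y)=0,\qquad
\int_{S^n}\beta(y,y)(\xi\cdot y)^2=k\,\beta(\xi,\xi),\qquad
k=\frac{2\omega_n}{(n+1)(n+3)} .
\]
Set
\[
f=\frac{\beta(X,X)}{(n^2+n-2)k},\qquad\hat g=e^{2f}g_\eps,
\]
so that $\sup|f|=o(\delta)$. The analogue of $Q$ for $\hat g$ is
\[
\hat Q(u,v)=\int_M\bigl(e^{(n-2)f}\langle du,dv\rangle_{g_\eps}
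-ne^{nf}uv\bigr).
\]
Let $X_\xi=\xi\cdot X$ with $|\xi|=1$. In $\hat Q(X_\xi,X_\xi)$, expand the
exponentials to first order, and replace $(M,g_\eps)$ by $S^n$ in the term
linear in $f$. Since $\int_D|A-I|=O(\delta)$, the total error is $o(\delta^2)$.
Using $|\nabla(\xi\cdot y)|^2=1-(\xi\cdot y)^2$, we get
\begin{align}
\hat Q(X_\xi,X_\xi)&=\tau+\beta(\xi,\xi)
+\int_{S^n}\beta(y,y)\,\frac{n-2-(n^2+n-2)(\xi\cdot y)^2}{(n^2+n-2)k}
+o(\delta^2)\notag\\
&=\tau+o(\delta^2).\label{gain}
\end{align}
The same expansion gives $\Vol(M,\hat g)=\omega_n+o(\delta^2)$. As
$\sup|f|=o(\delta)$, the estimate \eqref{quasi} also holds for $\hat Q$.

\medskip\noindent\emph{Step 4: the lower bound.}
Let $V$ be the space of functions in $H^1(M)$ that are orthogonal to
$1,X_0,\dots,X_n$ in $L^2(\hat g)$. We claim that there is $c>0$ such that, for
small $\eps$,
\begin{equation}\label{gap}
\hat Q(v,v)\geq c\|v\|^2\quad\text{for all }v\in V .
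\end{equation}
Otherwise, along a sequence $\eps\to0$, there are $v\in V$ with $\|v\|=1$ and
$\limsup\hat Q(v,v)\leq0$. A subsequence of the extensions $\tilde v$ converges
to some $v_0$, weakly in $H^1(S^n)$ and strongly in $L^2$. By \eqref{ext},
$\int_Mv^2\to\int_{S^n}v_0^2$, and $v_0$ is orthogonal to $1,y_0,\dots,y_n$.
Since $\hat Q(v,v)=1-(n+1)\int v_0^2+o(1)$, we have $v_0\neq0$. On compact
subsets of the sphere minus the pole we have $|x|=O(\eps)$, so $A\to I$
uniformly there. Lower semicontinuity then gives
$\int|\nabla v_0|^2\leq n\int v_0^2$. This is impossible, because the next
eigenvalue of $S^n$ after $n$ is $2(n+1)$.

Now let $u=X_\xi+v$ with $\xi\in\R^{n+1}$ and $v\in V$. By \eqref{quasi},
\eqref{gain} and \eqref{gap}, for small $\eps$,
\[
\hat Q(u,u)\geq\frac\tau2|\xi|^2-o(\delta)\,|\xi|\,\|v\|+c\|v\|^2
\geq c'\delta^2\int_Mu^2\,dv_{\hat g},
\]
with $c'>0$. These functions $u$ form a subspace of codimension one in
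$H^1(M)$, so the min-max principle gives $\lambda_1(M,\hat g)\geq n+c'\delta^2$.
Finally,
\[
\bar\lambda(\hat g)\geq(n+c'\delta^2)\bigl(\omega_n+o(\delta^2)\bigr)^{2/n}
>n\omega_n^{2/n}
\]
when $\eps$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the Weyl--Schouten theorem, a metric in dimension $n\geq4$ is conformally
flat exactly when its Weyl tensor vanishes. The equivalence therefore follows
from Theorems~\ref{th1} and~\ref{th2}.

For $n\geq4$, let $M$ be the unit disc bundle of $\mathcal O(1)\oplus\R^{n-4}$
over $\mathbb{CP}^1$. When $n=4$, this is $\mathbb{CP}^2$ minus an open ball.
The manifold $M$ is simply connected, and $w_2(TM)$ restricts to
$w_2(\mathcal O(1))\neq0$ on the zero section. By Kuiper's theorem \cite{ku49},
a simply connected conformally flat $n$-manifold has a conformal immersion into
$S^n$, so its tangent bundle is stably trivial. Hence $M$ has no conformally
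flat metric, and \eqref{N} fails in each of its conformal classes.
\end{proof}

\end{document}
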